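\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\def\Sp{\mathbb S}
\def\R{\mathbb R}
\def\p{\partial}
\def\e{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Prescribed outermost horizons]{Asymptotically hyperbolic vacuum metrics with prescribed outermost horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed Riemannian manifolds $(\Sigma^{n-1},h)$ are strictly stable outermost horizons of time-symmetric vacuum data that are exactly Schwarzschild--anti-de Sitter near infinity. For $n\ge4$ the only conditions are that $\Sigma$ is an oriented boundary and that $-2\Delta_h+R_h+n(n-1)$ is positive. If an arbitrarily small uniform expansion is allowed, then surfaces of every genus and knot type occur in $\R^3$ as well. We also prove the sharp upper bound for the hyperbolic Bartnik mass of every strictly stable minimal two-sphere.
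\end{abstract}
\maketitle

\section{Introduction}

Much is known about the topology of horizons in asymptotically flat initial data. Under the dominant energy condition, a strictly stable horizon carries a metric of positive scalar curvature. This is due to Hawking in space dimension $n=3$, and to Cai--Galloway \cite{CG} and Galloway--Schoen \cite{GS} in higher dimensions. Outermost horizons other than spheres were constructed by Schwartz \cite{Sc} and by Dahl--Larsson \cite{DL}, who ask which manifolds occur.

With a negative cosmological constant, the same argument gives only a lower bound for the area \cite{Gi,Wo,CG}. There are indeed explicit black holes with flat or hyperbolic horizons, but their conformal infinity has the topology of the horizon. In $3+1$ dimensions, topological censorship bounds the genus of the event horizon by the genus at infinity \cite{GSWW}. One might therefore expect the asymptotically flat restrictions to return when infinity is the round sphere. We consider the following problem:

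\smallskip
{\it To determine the topology and the intrinsic geometry of outermost horizons in vacuum initial data with negative cosmological constant and standard spherical infinity.}
\smallskip

Shi and Tam \cite{ST} constructed metrics with $R=-6$ on the $3$-ball that contain minimal spheres. Cabrera Pacheco, Cederbaum and McCormick \cite{CCM}, extending work of Mantoulidis and Schoen \cite{MS}, realized $(\Sp^2,h)$ as a horizon with $R\ge-6$ and with mass close to the Penrose bound. They assume that the Gauss curvature satisfies $K>-3$, or that $\lambda_1(-\Delta+K)>0$. They point out that the natural hypothesis is $\lambda_1(-\Delta+K)>-3$, which their construction does not reach. We know of no earlier example with spherical infinity whose outermost horizon admits no metric of positive scalar curvature.

We solve the problem for strictly stable horizons in time-symmetric data (Corollary \ref{class}). For $n\ge4$, a closed manifold $(\Sigma^{n-1},h)$ occurs if and only if it is an oriented boundary and $-2\Delta_h+R_h+n(n-1)>0$. For instance, every closed orientable $3$-manifold is an outermost horizon in $4+1$ dimensions. For $n=3$ time symmetry forces spheres. However, if the second fundamental form of the data is $\lambda g$ with $\lambda>0$ small, then in every dimension any compact domain with connected complement can be the region inside the outermost horizon (Theorem \ref{main}). We also settle the case left open in \cite{CCM}, and show that the constant in the Penrose inequality cannot be improved for any horizon topology.

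All our examples are complete, vacuum, and exactly Schwarzschild--anti-de Sitter near infinity. They are initial data, and we make no claim about event horizons or stationary solutions. Horizons that are stable but not strictly stable are not treated.

As in \cite{ST}, we first obtain an inequality for the scalar curvature, then lower the scalar curvature and make a conformal correction. The use of an eigenfunction as a lapse is from \cite{MS}, and the relation between mean convexity and handles of codimension at least two goes back to \cite{LM}. That scalar curvature can be lowered by a $C^0$-small deformation is due to Lohkamp \cite{Lo}; for constructions by rapid oscillation see \cite{ART,Wa,LF}. A $C^0$-small deformation may create new horizons. We prevent this by oscillating only the metrics of the level sets of a barrier function, keeping their mean curvature fixed. The horizon metric and the end are then restored by the gluing theorems of \cite{De,CD}, which rest on Corvino's method \cite{Co}.

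In Section 2 we give the definitions and some basic facts. In Section 3 we construct metrics with the required horizon and a lower bound for the scalar curvature. In Section 4 we deform them to vacuum metrics.

\section{Horizons and the Schwarzschild--anti-de Sitter metric}

Let $n\ge3$ and $\Lambda=-n(n-1)/2$. For a constant $\lambda\ge0$, the pair $(g,k=\lambda g)$ satisfies the vacuum constraint equations if and only if
$$
R(g)=S:=-n(n-1)(1+\lambda^2).
$$
The time-symmetric case is $\lambda=0$. The outer null expansion of a hypersurface is $\theta=H+(n-1)\lambda$, where Euclidean spheres have $H>0$. Let $\sigma$ be the unit round metric on $\Sp^{n-1}$, and put
$$
b_m=\frac{dr^2}{1+(1+\lambda^2)r^2-2mr^{2-n}}+r^2\sigma .
$$
Then $(b_m,\lambda b_m)$ is induced on a spherically symmetric slice of the Schwarzschild--anti-de Sitter spacetime of mass $m$.

Throughout, $M^n$ is a connected oriented manifold without boundary, diffeomorphic to $(1,\infty)\times\Sp^{n-1}$ outside a compact set. Also, $\Omega\subset M$ is a nonempty compact smooth domain with connected complement, and $\Sigma=\p\Omega$. Neither $\Omega$ nor $\Sigma$ need be connected.

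\begin{defi}
A smooth metric $g$ on $M$ is {\rm $\lambda$-vacuum of mass $m$} if $R(g)=S$ and $g=b_m$ near infinity. We call $\Sigma$ its {\rm outermost horizon} if $\theta=0$ on $\Sigma$ and $\Omega$ contains every compact domain whose boundary has $\theta\le0$. When $\lambda=0$ we also require that $\Omega$ contain every closed immersed minimal hypersurface.
\end{defi}

Let $h$, $A$ and $\nu$ be the induced metric, second fundamental form and outer normal of $\Sigma$. The horizon is {\it strictly stable} if the operator $\mathcal L=-\Delta_h-|A|^2-\Ric(\nu,\nu)$ is positive. Let $\mu(h)$ be the least eigenvalue of $-2\Delta_h+R_h$. If $R=S$ and $\theta=0$, the Gauss equation gives
$$
2\mathcal L=-2\Delta_h+R_h+n(n-1)-|\mathring A|^2 ,
$$
where $\mathring A$ is the trace-free part of $A$. Thus strict stability implies
\begin{equation}\label{stab}
\mu(h)>-n(n-1).
\end{equation}

For a metric $N^2dt^2+\gamma_t$, the level sets of $t$ have $A=\p_t\gamma_t/2N$ and $H=N^{-1}\p_t\log\sqrt{\det\gamma_t}$, and
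\begin{equation}\label{scal}
R=N^{-1}(-2\Delta_{\gamma_t}N+R_{\gamma_t}N)-2N^{-1}\p_tH-H^2-|A|^2 .
\end{equation}
Level sets are always oriented by the gradient.

\begin{defi}\label{model}
A {\rm $\lambda$-model of mass $m>0$} consists of a smooth metric $g$ and a proper continuous function $f$ on $M$, with $\{f\le0\}=\Omega$ and $\{f=0\}=\Sigma$, such that the following hold.
\begin{enumerate}
\item[(M1)] $R(g)\ge S$. Near infinity $g=b_m$, and $f$ is a function of $r$ with positive derivative.
\item[(M2)] Near $\Sigma$ we have $f=t$ and $g=N^2dt^2+\gamma_t$. On $\Sigma$, $\theta=0$ and $\p_tH>0$.
\item[(M3)] For each compact set $C\subset M\setminus\Omega$ there is $b>0$ such that every $q\in C$ is of one of two types:
\begin{enumerate}
\item[(a)] there is a smooth $\phi\le f$ near $q$ with $\phi(q)=f(q)$ and $d\phi(q)\neq0$, whose level set has $\theta\ge b$ at $q$;
\item[(b)] $f$ is smooth near $q$, $df(q)=0$, and $\nabla^2f(q)$ has positive trace on every hyperplane.
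\end{enumerate}
\item[(M4)] Outside a closed set of measure zero, $f$ is smooth and $df\ne0$.
\end{enumerate}
The model is {\rm strict} if $R(g)>S$ on $\Sigma$.
\end{defi}

The mean curvature of the regular level sets tends to $+\infty$ at a point of type (b). Hence (M3) holds if $f$ is smooth outside $\Omega$, its critical points there are of type (b), and $\theta>0$ at its regular points. Note also that wherever $f$ is smooth one may take $\phi=f$ in (a), with the same $b$.

\begin{lemm}\label{max}
If $(g,f)$ is a $\lambda$-model with $R(g)=S$, then $\Sigma$ is the outermost horizon and is strictly stable.
\end{lemm}
\begin{proof}
Strict stability follows from $\mathcal LN=\p_tH>0$. Let $D\not\subset\Omega$ be a compact domain, and let $f|_D$ attain its maximum at $q$. Then $q\notin\Omega$. The point $q$ is not of type (b), because $\nabla^2f(q)$ would be nonpositive on a hyperplane. So it is of type (a), and near $q$ the domain $D$ lies in $\{\phi\le\phi(q)\}$. Hence $q\in\p D$, and $\theta_{\p D}(q)>0$ by comparison.

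Now let $\lambda=0$, and let $T\not\subset\Omega$ be a closed immersed minimal hypersurface. At a maximum of $f|_T$ we get $\Delta_T\phi>0$ in case (a) and $\Delta_Tf>0$ in case (b). Both are impossible.
\end{proof}

\begin{lemm}\label{end}
Let $g=F(r)^{-1}dr^2+r^2\sigma$ have $R\ge S$ on $r_1\le r\le r_2$, and suppose that
$$
m(r):=\tfrac12r^{n-2}\big(1+(1+\lambda^2)r^2-F(r)\big)>0 .
$$
Then there is a metric of the same form on $r\ge r_1$, with $R\ge S$, which equals $g$ near $r_1$ and equals $b_m$ for $r\ge r_2$, where $0<m\le m(r_2)$.
\end{lemm}
\begin{proof}
We have $R-S=2(n-1)r^{1-n}m'(r)$. Keep $m(r_1)$, and multiply $m'$ by a cutoff function equal to $1$ near $r_1$ and to $0$ near $r_2$. This does not decrease $F$ on $[r_1,r_2]$. Beyond $r_2$ the new $F$ is increasing, so it stays positive.
\end{proof}

\section{Metrics with $R\ge S$ and a prescribed horizon}

Cut off $M\setminus\operatorname{int}\Omega$ along a large sphere. This gives a connected cobordism $W$ from $\Sigma$ to $\Sp^{n-1}$. By a Morse function on $W$ we mean one with values in $[0,1]$, with $\Sigma$ and $\Sp^{n-1}$ as the regular level sets $0$ and $1$. There is always one without critical points of index $n$. Consider the condition
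\begin{equation}\label{H}
W\text{ has a Morse function all of whose indices are at most }n-2.
\end{equation}
It holds, for example, if $n\ge5$ and $W$ is simply connected. For both facts see \cite[Theorem 8.1]{Mi}.

\begin{prop}\label{exist}
Let $h$ be a metric on $\Sigma$ satisfying \eqref{stab}. There is $\lambda_0>0$, depending only on $h$, such that for each $0<\lambda\le\lambda_0$ there is a strict $\lambda$-model inducing $h$ on $\Sigma$. If \eqref{H} holds, the same is true for $\lambda=0$, with $f$ a smooth Morse function.
\end{prop}
\begin{proof}
{\it The neck.} On each component of $\Sigma$, let $N>0$ be a first eigenfunction of $-2\Delta_h+R_h$, with eigenvalue $\mu>-n(n-1)$. Choose a smooth $\rho\ge1$ on $\R$ with $\rho(0)=1$, $\rho''(0)>0$, $\rho'>0$ for $t>0$, and $\rho=|t|$ for $|t|\ge2$. The metric $N^2dt^2+\rho^2h$ has $H=(n-1)\rho'/N\rho$, and by \eqref{scal}
$$
R=\frac{\mu}{\rho^2}-\frac{n-1}{N^2}\Big(2\frac{\rho''}\rho+(n-2)\frac{\rho'^2}{\rho^2}\Big).
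$$
Multiplying $N$ by a large constant, we get $R>-n(n-1)$ everywhere.

Let $I\subset(-2,2)$ be a closed interval about $0$ on which $\p_tH>0$. Let $\zeta(t)$ be a cutoff function supported in $I$ and equal to $1$ near $0$. Replace $\rho^2h$ by $(\rho^2-2\lambda Nt\zeta)h$. Then $A=-\lambda h$ and $\theta=0$ at $t=0$. If $\lambda_0$ is small and $0\le\lambda\le\lambda_0$, we still have $R>-n(n-1)$, and $\p_tH>0$ on $I$. Hence $\theta>0$ for all $t>0$.

Both ends of the neck have the scale invariant form $N^2dt^2+t^2h$. So if a metric $G$ on a compact manifold has this form on a boundary collar $1\le|t|<1+\delta$, then $L^2G$ can be attached to the neck at $|t|=L$ for any $L>2$. Its scalar curvature is $O(L^{-2})$.

\smallskip
{\it The interior.} Choose any such $G$ on $\Omega$, and attach $L^2G$ at $t=-L$. Let $f=t$ for $-1\le t\le L$, and extend $f$ inward as a negative Morse function.

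\smallskip
{\it The exterior when \eqref{H} holds.} Let $f_0$ be the Morse function in \eqref{H}. Near each critical point write $f_0=c-|x|^2+|y|^2$, where $y$ has at least two components. Choose a metric $G_0$ on $W$ which equals $N^2df_0^2+h$ near $\Sigma$, equals $df_0^2+\sigma$ near $\Sp^{n-1}$, and equals $|dx|^2+n^{-1}|dy|^2$ near the critical points. At a critical point the trace of $\nabla^2f_0$ on a hyperplane is at least $2n-2(n-2)>0$. So these points are of type (b). This is a conformally invariant condition.

For $G=e^{2\psi(f_0)}G_0$, the level sets of $f_0$ have
$$
H_G=e^{-\psi}\big(H_{G_0}+(n-1)\psi'|\nabla f_0|_{G_0}\big).
$$
We have $H_{G_0}\ge0$ near $\p W$ and near the critical points. Elsewhere $H_{G_0}$ is bounded and $|\nabla f_0|$ is bounded away from zero. Take $\psi'\ge1$, with $\psi(s)=s$ near $0$, $\psi'=1$ near $1$, and $\psi'$ large outside small neighborhoods of $0$ and $1$. Then $H_G>0$ at all regular points. Near $\Sigma$ we have $G=N^2dt^2+t^2h$ with $t=e^{f_0}$. Near $\Sp^{n-1}$, $G$ is Euclidean.

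Attach $L^2G$ at $t=L$ and put $f=Le^{f_0}$ on $W$. Attach an end by Lemma \ref{end} with $F=1$, and extend $f$ as a function of $r$. For large $L$ this is a strict model.

\smallskip
{\it The exterior for general $W$ and $\lambda>0$.} Take $f_0$ without critical points of index $n$. Choose $G_0$ as above near $\p W$ and near the critical points of index at most $n-2$, and let $G=e^{2f_0}G_0$. Near a critical point of index $n-1$ write $f_0=c-|x|^2+z^2$ with $z\in\R$. Replace $f_0$ there by
$$
f_0+\e\eta|z|=\max(\phi_+,\phi_-),\qquad \phi_\pm=f_0\pm\e\eta z,
$$
where $\eta\ge0$ is a cutoff function equal to $1$ near the point. On that neighborhood $|\p_z\phi_\pm|\ge\e$ when $\pm z\ge0$. On the rest of the support of $\eta$ we have $d\phi_\pm\ne0$ if $\e$ is small.

It follows that at every point not of type (b), the new function has a smooth lower support function with nonzero gradient whose level set has $H_G\ge-C$. Here $C$ is independent of the point. In the metric $L^2G$ this gives $\theta\ge(n-1)\lambda-C/L$, which is positive for large $L$. We finish as before.
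\end{proof}

Next we control the mass when $\lambda=0$. The Penrose bound for area $a$ is
$$
m_*(a)=\tfrac12(r^{n-2}+r^n),\qquad\text{where } |\Sp^{n-1}|\,r^{n-1}=a .
$$

\begin{prop}\label{mass}
Let $\e>0$.
\begin{enumerate}
\item[(i)] Let $M=\R^3$, let $\Omega$ be a ball, and let $\mu(h)>-6$. There is a strict $0$-model inducing $h$ with $m<(1+\e)m_*(|\Sigma|)$.
\item[(ii)] If \eqref{H} holds, there is a strict $0$-model, inducing some metric on $\Sigma$, with $m<(1+\e)m_*(|\Sigma|)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Along the Ricci flow starting at $h$, the eigenvalue $\mu$ is nondecreasing \cite{Ca}. In fact, if $e^{-w/2}$ is the normalized first eigenfunction, then
$$
\mu'=\int\big(|\Ric+\nabla^2w|^2+|\Ric|^2\big)e^{-w}.
$$
The area decreases, so restoring it divides $\mu$ by a number at least $1$. Hence $\mu\ge\min(\mu(h),0)>-6$ along the normalized flow. That flow converges smoothly to a round metric \cite{Ha,Ch}. Stop it at a large time and join it to its limit by a short path of fixed area. After reparametrizing and applying Moser's argument \cite{Mo}, we obtain a smooth path $h_t$, $t\le1$, with constant area form and $\mu(h_t)>-6$. It equals $h$ for $t\le1/3$ and equals a round metric $r_0^2\sigma$ for $t\ge2/3$.

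Let $N(t,\cdot)$ be $T$ times the normalized positive first eigenfunction for $h_t$. Take $\rho$ on $(-\infty,1]$ as in the neck above, with $\rho(1)$ close to $1$. The metric $N^2dt^2+\rho^2h_t$ has
$$
H=\frac{2\rho'}{N\rho},\qquad R=\frac{\mu(h_t)}{\rho^2}+O(T^{-2}),
$$
so $R>-6$ for large $T$. For $t\ge2/3$ it has the form in Lemma \ref{end}, with $r=\rho r_0$ and $F=O(T^{-2})$. That lemma gives an end of mass at most $\rho(1)^3m_*(|\Sigma|)$. The interior is filled in as before.

(ii) Let $(g,f)$ be a $0$-model from Proposition \ref{exist}; any sufficiently dilated $h$ satisfies \eqref{stab}. Let $X=\{0\le f\le T\}$, where $\Sigma'=\{f=T\}$ is a sphere in the end, and let $\nu=\nabla f/|\nabla f|$. The points of $\Sigma$ whose gradient lines reach $\Sigma'$ form an open set. It is nonempty, since its complement lies in finitely many submanifolds of positive codimension. Take a nonzero smooth $\chi\ge0$ compactly supported in this set. Solve $\dv(w\nu)=0$ along the gradient lines with $w=\chi$ on $\Sigma$. Extended by zero, $w$ is smooth and nonnegative on $X$ and vanishes near the critical points.

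For $\tau>0$ put $\psi=w+\tau$ and $\tilde g=\psi^{2/(n-1)}g$. The level sets of $f$ have
$$
\tilde H=\psi^{-n/(n-1)}\dv(\psi\nu)=\tau\psi^{-n/(n-1)}H .
$$
So (M2) and (M3) persist after we extend $\psi$ as a smooth positive function over $\Omega$. By the divergence theorem, the $\tilde g$-areas of $\Sigma$ and $\Sigma'$ are both $\int_\Sigma\chi+O(\tau)$. Fix $\tau$ so small that their ratio is close to $1$.

Near $\Sigma'$ write $\tilde g=N^2ds^2+\gamma_s$ with $s=f$. The condition $\tilde H>0$ says only that the area forms $\omega_s$ have positive $s$-derivative. Extend $\omega_s$ to $s\le T+1$ with positive derivative and small total increase, so that $\omega_s=c(s)\omega_T$ near $T+1$. By \cite{Mo} there is a round metric whose area form is a constant multiple of $\omega_T$. Extend $\gamma_s$ by any path that equals this metric near $T+1$, and rescale the path conformally so that its area forms are $\omega_s$. Extend $N$ so that it is constant near $T+1$.

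Finally, multiply the whole metric by $L^2$. For large $L$ we have $R>-n(n-1)$. Near the outer boundary the metric is rotationally symmetric, and $m(r)>0$ because scaling multiplies $r$ by $L$ and leaves $F$ unchanged. Lemma \ref{end} gives an end of mass at most $m_*(a)$, where $a$ is the area of the outer boundary. The ratio $a/|\Sigma|$ is as close to $1$ as we wish, and $m_*(ca)\le c^{n/(n-1)}m_*(a)$ for $c\ge1$. This proves (ii).
\end{proof}

\section{Vacuum metrics with a prescribed horizon}

We now turn the models of Section 3 into vacuum metrics.

\begin{theo}\label{main}
Let $n\ge3$, and let $\Omega\subset M$ be a compact domain with connected complement. Let $h$ be a metric on $\Sigma=\p\Omega$ with $\mu(h)>-n(n-1)$, and let $\e>0$.
\begin{enumerate}
\item[(i)] For every $0<\lambda\le\lambda_0(h)$ there is a $\lambda$-vacuum metric on $M$ which has $(\Sigma,h)$ as its strictly stable outermost horizon.
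\item[(ii)] If \eqref{H} holds, the same is true for $\lambda=0$.
\item[(iii)] If $M=\R^3$ and $\Omega$ is a ball, the metric in {\rm(ii)} can be chosen with mass $m<(1+\e)m_*(|\Sigma|)$.
\item[(iv)] Whenever \eqref{H} holds, this mass bound can be achieved in {\rm(ii)} for a suitable choice of $h$.
\end{enumerate}
\end{theo}

By (i), every closed connected surface in $\R^3$, knotted or not, is an outermost horizon. Taking $h$ of constant curvature, we obtain in genus $p\ge2$ all areas above the bound $4\pi(p-1)/3$ of \cite{Gi,Wo}. By (iii), the hyperbolic Bartnik mass of \cite{CCM} is at most $m_*(|\Sigma|)$ whenever $\lambda_1(-\Delta+K)>-3$. The opposite inequality is the three-dimensional Penrose inequality, for which see the recent preprint \cite{OA}; we do not use it.

\begin{coro}\label{class}
A closed Riemannian manifold $(\Sigma^{n-1},h)$ is the strictly stable outermost horizon of a $0$-vacuum metric on some $M$ if and only if $\mu(h)>-n(n-1)$ and
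\begin{enumerate}
\item[(i)] $n=3$ and $\Sigma$ is a disjoint union of spheres, or
\item[(ii)] $n\ge4$ and $\Sigma$ bounds a compact oriented manifold.
\end{enumerate}
\end{coro}
\begin{proof}
The necessity of \eqref{stab} was shown in Section 2, and $\Sigma$ bounds $\Omega$. If $n=3$, change the end far out to a Euclidean one, keeping the coordinate spheres mean convex. This creates no closed minimal surface. Then $\Sigma$ consists of spheres by the theorem of Meeks, Simon and Yau, in the form of \cite[Lemma 4.1]{HI}, which needs no curvature hypothesis.

For sufficiency we must find $W$ satisfying \eqref{H}. For $n=3$ take a ball with disjoint balls removed. It is obtained from $\Sigma\times[0,1]$ by attaching $1$-handles.

For $n\ge4$, let $\Sigma=\p\Omega$ with $\Omega$ oriented and without closed components. Take a connected oriented cobordism from $\Sigma$ to $\Sp^{n-1}$. Build it from $\Sp^{n-1}$ with no $0$-handles, attaching handles in order of index. After the $1$-handles, the free boundary is a connected sum of copies of $\Sp^1\times\Sp^{n-2}$. The same boundary results from attaching trivial $(n-2)$-handles instead. Make this replacement and keep the remaining handles. All indices are now at least $2$, so read from $\Sigma$ they are at most $n-2$. Apply Theorem \ref{main}(ii).
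\end{proof}

The proof of the theorem uses two gluing results. A {\it static potential} of a metric with $R=S$ is an element of the kernel of the adjoint of the linearized scalar curvature. Equivalently, it is a solution of
\begin{equation}\label{static}
\nabla^2V=VB,\qquad B=\Ric-\frac S{n-1}g .
\end{equation}
In the following two statements, all metrics are smooth and have $R=S$.

\smallskip
\noindent{\bf (G1)} \cite[Theorem 1.1]{De}. {\it Let $U_1\Subset U_2$ be relatively compact smooth open sets, and suppose that $g$ has no nonzero static potential on $Z=U_2\setminus\overline U_1$. Let $g_j\to g$ smoothly near $\overline Z$. For large $j$ there are metrics equal to $g$ on $U_1$ and to $g_j$ outside $U_2$, which converge to $g$ in $C^2(\overline Z)$.}

\smallskip
\noindent{\bf (G2)} \cite[Theorem 1.1]{CD}. {\it Let $m>0$, and let $g_j\to b_m$ smoothly near the annulus $r_1\le r\le r_2$. For large $j$ there are metrics equal to $g_j$ for $r\le r_1$ and to $b_{m_j}$ for $r\ge r_2$, which converge to $b_m$ in $C^2$ on the annulus. In particular $m_j\to m$.}

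\smallskip
The convergence assertions come from the proofs of the cited theorems. There the correction is given by a uniform inverse function theorem and is bounded by the gluing error, and in (G2) the mass is adjusted within a small interval about $m$. The case $\lambda>0$ of (G2) reduces to $\lambda=0$ by scaling.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(g,f)$ be a strict model of mass $m$, given by Proposition \ref{exist} or \ref{mass}. By Lemma \ref{max}, it suffices to find a model with $R=S$, with the same $f$ and $h$, and with mass arbitrarily close to $m$.

By Lemma \ref{collar} below, we may replace $g$ by a model with $R=S$ on $\{|t|\le\delta\}$ and with no nonzero static potential on $Z=\{\delta'<|t|<\delta/2\}$. Fix $r_0<r_1<r_2<r_3$ such that $g=b_m$ and $f=f(r)$ for $r\ge r_0$. Let $Y$ be the compact region bounded by $\{r=r_3\}$. Let $g_j$ be the metrics of Lemma \ref{osc} below, and solve
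$$
-\frac{4(n-1)}{n-2}\Delta_{g_j}u_j+R(g_j)u_j=Su_j^{\frac{n+2}{n-2}}\ \text{ in }Y,\qquad u_j=1\ \text{ on }\p Y .
$$
Zero is a subsolution. Since $S<0$ and $R(g_j)$ is uniformly bounded, a large constant independent of $j$ is a supersolution. Hence there are smooth, uniformly bounded solutions, which are positive by the strong maximum principle.

The $g_j$ converge uniformly and are bounded in $C^1$. So the $u_j$ are bounded in $W^{2,p}(Y)$ for every finite $p$, and every subsequence has a further subsequence converging in $C^1$ to some $u\ge0$. Since $R(g_j)\rightharpoonup S$, the limit satisfies
$$
\frac{4(n-1)}{n-2}\Delta_gu=|S|\big(u^{\frac{n+2}{n-2}}-u\big),\qquad u|_{\p Y}=1 .
$$
By the strong maximum principle $u>0$. The equation excludes an interior maximum above $1$ and an interior minimum below $1$. Therefore $u=1$, and $u_j\to1$ in $C^1(Y)$. On $\{|t|<\delta\}$ and on $\{r_0<r<r_3\}$ we have $g_j=g$, so there the convergence is locally smooth.

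The metrics $\hat g_j=u_j^{4/(n-2)}g_j$ have $R=S$, and mean curvatures transform by
$$
\hat H=u_j^{-\frac2{n-2}}\Big(H+\frac{2(n-1)}{n-2}\frac{\p_\nu u_j}{u_j}\Big).
$$
On $Y\cap\{f\ge\delta'\}$, condition (M3) holds for $g_j$ with a constant $b$ independent of $j$. Hence it holds for $\hat g_j$ with the constant $b/2$ when $j$ is large.

Use (G1) to glue $\hat g_j$ to $g$ across $Z$, and (G2) to glue it to $b_{m_j}$ across $r_1\le r\le r_2$. In both regions $f$ is smooth without critical points, and the glued metrics converge to $g$ in $C^2$. So (M3) persists there. On $\{|t|\le\delta'\}$ the metric is $g$, and for $r\ge r_2$ the level sets are mean convex spheres. For large $j$ this is the required model.
\end{proof}

It remains to prove the two lemmas. The first makes the metric vacuum near $\Sigma$ without changing $h$ or $H$.

\begin{lemm}\label{collar}
The metric of a strict model can be changed near $\Sigma$, keeping $f$ and $h$, to give a model with the following property. For some $0<\delta'<\delta/2$, we have $R=S$ on $\{|t|\le\delta\}$, and there is no nonzero static potential on $\{\delta'<|t|<\delta/2\}$.
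\end{lemm}
\begin{proof}
Fix a closed collar of $\Sigma$ on which $R>S$ and $\p_tH>0$. These conditions are open in $C^2$. Together with $\theta|_\Sigma=0$, the second gives $\theta>0$ for $t>0$. Let $\zeta$ be an even cutoff function, nonincreasing in $|t|$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

Choose an $h$-trace-free symmetric tensor $Q$ on $\Sigma$ that does not vanish identically on any component. Adding to $\gamma_t$ a small multiple of $tQ$, cut off inside the collar, does not change $h$ or $H|_\Sigma$. So we may assume that each component has a point where $A\ne0$ and $Q\ne0$.

\smallskip
{\it Step 1: local vacuum metrics.} For $\beta\in\R$ put $\gamma_t^\beta=\gamma_t+\beta t^3Q$ and
$$
g^\beta[\phi]=e^{-2(n-1)\phi}N^2dt^2+e^{2\phi}\gamma_t^\beta .
$$
By \eqref{scal},
\begin{equation}\label{wave}
R(g^\beta[\phi])=-2(n-1)\frac{e^{2(n-1)\phi}}{N^2}\phi_{tt}+2e^{-2\phi}\Delta_{\gamma_t^\beta}\phi+E^\beta,
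\end{equation}
where $E^\beta$ is a smooth function of the point, of $\phi$ and of its first derivatives. Thus $R(g^\beta[\phi])=S$ is a quasilinear wave equation. Since $\Sigma$ is closed, it has a smooth solution $\phi^\beta$ for small $|t|$ with $\phi^\beta=\phi_t^\beta=0$ on $\Sigma$. The metric $\hat g^\beta=g^\beta[\phi^\beta]$ induces the same $h$ and $A$ as $g$.

\smallskip
{\it Step 2: static potentials.} Since $Q$ is trace-free, $\log\det\gamma_t^\beta-\log\det\gamma_t=O(t^4)$. So by \eqref{scal}, the part of the equation that depends on $\beta$ is $O(t^2)$. Hence $\phi^\beta_{tt}$ and $\phi^\beta_{ttt}$ are independent of $\beta$ on $\Sigma$, and
$$
\hat g^\beta-\hat g^0=\beta t^3Q+O(t^4),\qquad
\Ric(\hat g^\beta)-\Ric(\hat g^0)=-3\beta N^{-2}tQ+O(t^2).
$$
In particular, the connection and the curvature at points of $\Sigma$ do not depend on $\beta$.

Let $V$ be a static potential of $\hat g^\beta$ on a one-sided collar of a component $\Sigma_0$ of $\Sigma$. By \eqref{static}, the pair $(V,\nabla V)$ satisfies a linear ordinary differential equation along every curve. So it extends smoothly to $\Sigma_0$, and vanishes identically if it vanishes at one point. Along $\Sigma_0$ this linear system is independent of $\beta$, and its solutions form a finite-dimensional space. The Ricci identity gives, for $X$ and $X'$ tangent to $\Sigma_0$,
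$$
\big|V\big((\nabla_\nu B)(X,X')-(\nabla_XB)(\nu,X')\big)\big|\le C|\nabla V||X||X'| .
$$
Therefore
$$
|\beta|\,|V|\,|Q|\le C(|V|+|\nabla V|)\quad\text{on }\Sigma_0,
$$
with $C$ independent of $\beta$.

Suppose that nonzero potentials exist for a sequence $\beta\to\infty$. Normalizing and passing to a limit, we get a nonzero solution of the system along $\Sigma_0$ with $V=0$ on $\{Q\ne0\}$. On that open set the tangential part of \eqref{static} reads $(\p_\nu V)A=0$. So $(V,\nabla V)$ vanishes at a point, which is a contradiction. We may thus fix $\beta$ so that $\hat g^\beta$ has no nonzero static potential on any one-sided collar of any component.

\smallskip
{\it Step 3: interpolation.} Add $\beta t^3\zeta(t/\eta)Q$ to $\gamma_t$. This term is $C^2$-small for small $\eta$. Call the resulting metric $g$, and write $\phi=\phi^\beta$. Near $\Sigma$ we have $R(g[\phi])=S<R(g)$, so \eqref{wave} gives $\phi_{tt}>0$ on $\Sigma$. Choose $0<t_1<\eta$ and $c>0$ such that $\phi$ is defined on $|t|\le t_1$, and $\phi_{tt}$, $R(g)-S$ and $\p_tH$ are all at least $c$ there. For $\delta<t_1/4$ define $\psi$ by
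$$
\psi_{tt}=\zeta(t/\delta)\phi_{tt},\qquad \psi=\psi_t=0\ \text{ on }\Sigma .
$$
Then $\psi=\phi$ for $|t|\le\delta$. Moreover $\psi$, $\psi_t$ and their derivatives along $\Sigma$ are $O(\delta)$ on $|t|\le t_1$.

For $|t|\le2\delta$, the monotonicity of $\zeta$ shows that $\psi-\phi$, $\psi_t-\phi_t$ and their derivatives along $\Sigma$ are $O\big(\delta(1-\zeta(t/\delta))\big)$. By \eqref{wave} there is $c'>0$, independent of $\delta$, with
$$
R(g[\psi])-S\ge\big(1-\zeta(t/\delta)\big)(c'-C\delta)\ge0
$$
for small $\delta$. For $2\delta\le|t|\le t_1$ the function $\psi$ is $O(\delta)$ in $C^2$. So $R(g[\psi])>S$ there, even after $\psi$ is cut off in $t_1/2\le|t|\le t_1$.

The new mean curvature is $e^{(n-1)\psi}\big(H+(n-1)\psi_t/N\big)$. Its $t$-derivative is at least $c-C\delta>0$, because $\psi_{tt}\ge-C\delta$. Hence $(g[\psi],f)$ is a model, and $g[\psi]=\hat g^\beta$ for $|t|\le\delta$.

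Finally, the spaces of static potentials on $\{\delta'<|t|<\delta/2\}$ are finite-dimensional, and they decrease as $\delta'$ decreases. By Step 2 their intersection is zero. So they are zero for small $\delta'$.
\end{proof}

The second lemma removes the excess scalar curvature, in the weak sense, without changing the mean curvature of the level sets.

\begin{lemm}\label{osc}
Let $(g,f)$ be a model. There are smooth metrics $g_j$, each equal to $g$ outside a compact subset of $\{R(g)>S\}$, such that:
\begin{enumerate}
\item[(i)] $g_j\to g$ uniformly, and $|\nabla^gg_j|+|R(g_j)|$ is uniformly bounded;
\item[(ii)] $R(g_j)\rightharpoonup S$ in the weak$^*$ topology of $L^\infty$;
\item[(iii)] $(g_j,f)$ satisfies {\rm(M3)} with the same constants $b$ as $(g,f)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $U$ be the open set where $R(g)>S$, $f$ is smooth and $df\neq0$. By (M4) it has full measure in the bounded set $\{R(g)>S\}$. Each point of $U$ has a chart in which $g=N^2ds^2+\gamma_s$ with $s=f$. After shrinking the chart, there are orthonormal fields $e_1,e_2$ tangent to the level sets with
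$$
|A(e_1,e_1)-A(e_2,e_2)|\le1 .
$$
Indeed, a rotation of $e_1,e_2$ makes this difference vanish at the given point. Let $P$ be the endomorphism with $Pe_1=e_1$, $Pe_2=-e_2$, and $P=0$ on their orthogonal complement. Then $P$ is trace-free, $|P|^2=2$ and $|\langle A,P\rangle|\le1$.

Given $j$, choose finitely many disjoint open subsets of such charts, and a smooth function $a$ compactly supported in their union, such that
$$
a^2\le R(g)-S,\qquad \int_M\big(R(g)-S-a^2\big)<1/j .
$$
On each of these sets keep $N$, and replace $\gamma_s$ by
$$
\gamma_s^\e=\gamma_s\big(\exp(2\e Na\sin(s/\e)P)\,\cdot\,,\,\cdot\,\big).
$$
Call the resulting metric $g^\e$. Since $P$ is trace-free, the area forms of the level sets are unchanged, and so is $H$. Off the support of $a$ the metric itself is unchanged. This gives (iii).

Below, $O(\e)$ may depend on $j$. We have $g^\e-g=O(\e)$. Since $|N\,ds|=1$, we also have $|\nabla^gg^\e|\le C|a|+O(\e)$ with $C$ an absolute constant. Derivatives along the level sets do not act on $\sin(s/\e)$, so the first term of \eqref{scal} changes by $O(\e)$. Finally $A^\e=A+a\cos(s/\e)P+O(\e)$. Hence
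$$
R(g^\e)=R(g)-2a^2\cos^2(s/\e)-2a\langle A,P\rangle\cos(s/\e)+O(\e).
$$
Apart from the last term, the right side is bounded independently of $j$ and $\e$. As $\e\to0$ it converges weakly$^*$ to $R(g)-a^2$. The weak$^*$ topology is metrizable on bounded sets, so $g_j=g^{\e_j}$ satisfies (i) and (ii) if $\e_j$ is small enough.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
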